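\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,chngcntr}

\renewcommand{\thesection}{\Alph{section}}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
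\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[Families of compact K\"ahler manifolds]{Families of compact K\"ahler manifolds and Koll\'ar's projectivity questions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every family of non-uniruled manifolds with compact K\"ahler total space
is, after a base change, bimeromorphic to the pullback of a family over a projective
variety. The proof uses the recent existence theorem for good minimal models of compact
K\"ahler manifolds. As a consequence, two questions of Koll\'ar about the projectivity
of parameter spaces have a positive answer for non-uniruled fibers. We show that the
answer to both is negative for uniruled fibers.
\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler manifold may have very few meromorphic functions, and yet the
objects that live on it often come from algebraic geometry. Pareschi, Popa, and Schnell
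\cite{PPS} proved a result of this kind for Hodge modules on compact complex tori.
Their introduction ends with some questions of Koll\'ar, which ask for the same
principle for families of manifolds. Let $f \colon X \to Y$ be a fiber space of compact
K\"ahler manifolds. One says that $f$ has \emph{maximal variation} if the general fiber
is bimeromorphic to only countably many others. Does this force $Y$ to be projective?
And for arbitrary $f$, can one map $Y$ to a projective variety in such a way that $f$
is bimeromorphically isotrivial along the fibers? In this paper, we answer both
questions.

When $f$ is a projective morphism, the Hilbert scheme supplies the necessary
meromorphic functions on $Y$. In general, there is no such parameter space, and $Y$
need not contain a single curve or divisor. Our main result constructs a projective
parameter space together with a family over it, in the following sense.

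\begin{definition*}
A fiber space $f \colon X \to Y$ is \emph{algebraically parametrized} if there are
surjective morphisms $Y \leftarrow Y' \to S$ and a fiber space $M \to S$, with $Y'$ and
$M$ compact K\"ahler and $S$ projective, such that $X \times_Y Y'$ and $M \times_S Y'$
are bimeromorphic over $Y'$.
\end{definition*}

\begin{intro} \label{thm:main}
Let $f \colon X \to Y$ be a fiber space of compact K\"ahler manifolds, with very
general fiber $X_y$. If $X_y$ is not uniruled, or more generally, if the general fiber
of the algebraic reduction of $X_y$ is not uniruled, then $f$ is algebraically
parametrized.
\end{intro}

The more general hypothesis also covers all projective fibers, and hence all fibers of
dimension at most two. There is no assumption on $Y$. The base change cannot always be
chosen generically finite; see \S\ref{par:isotrivial}.

Our first application is a positive answer to Koll\'ar's questions for these fibers.

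\begin{intro} \label{thm:kollar}
In the situation of Theorem~\ref{thm:main}, let $H$ be a general fiber of the algebraic
reduction of $Y$. Then the fibers of $f$ over a dense Zariski-open subset of $H$ are
bimeromorphic to each other. If $f$ has maximal variation, then $Y$ is projective.
\end{intro}

The case where $Y$ has algebraic dimension zero and the fibers are simple is a
conjecture of Campana \cite[Conjecture~3, part~2]{Cam26}; it is the hypothesis of his
structure theorem for manifolds of algebraic dimension zero \cite[Theorem~7]{Cam26}. As
explained there, it was known when the fibers are tori or hyperk\"ahler manifolds,
where one can use the period map; see also \cite{Fuj83b,Cam06}.

Some condition on the fibers is necessary, starting in the first dimension that is not
covered by Theorem~\ref{thm:main}.

\begin{intro} \label{thm:example}
There is a smooth family of uniruled threefolds of maximal variation, with compact
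K\"ahler total space, whose base is a two-dimensional torus without nonconstant
meromorphic functions.
\end{intro}

The example is a family of $\PP^1$-bundles over a fixed torus.
Corollary~\ref{cor:general} shows that, in general, any failure comes from a relatively
projective fibration over an algebraically parametrized family.

Here is an outline of the proof of Theorem~\ref{thm:main}. Instead of building a moduli
space for the fibers, we compare the algebraic reductions $X \to Q$ and $Y \to S$.
Their fibers $G_q$ and $H$ are related by surjective morphisms $G_q \to H$. If neither
is uniruled, both have Kodaira dimension zero, and the decomposition theorem of Bakker,
Guenancia, and Lehn \cite{BGL} shows that $G_q \to H$ is close to being a product. In
the projective case, results of this type go back to Kawamata \cite{Kaw} and Ambro
\cite{Amb}. In the K\"ahler case, there is an obstruction, because
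$\Alb G_q \to \Alb H$ need not split up to isogeny. The key point is that, by the
theorem of the fixed part, the obstruction does not depend on $q$. A base change to a
covering of one fiber $G_{q'}$ therefore trivializes the others. The trivializations
can be normalized so as to be unique, and the compactness of cycle spaces assembles
them into a single bimeromorphic map.

It remains to deal with rational curves in $H$. By work of Fujiki and Campana, the
rationally connected part of $H$ is almost homogeneous, and so it is swept out by
copies of $\CC^*$ that avoid the singular fibers. A Hodge-theoretic argument lifts
these curves to rational curves on $X$. This lets us exchange $f$ for another family,
with the same fibers, to which the previous paragraph applies.

\begin{note}
Theorems~\ref{thm:main} and~\ref{thm:kollar} depend on the existence of good minimal
models for compact K\"ahler manifolds. This is a very recent result, contained in the
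preprints \cite{Ou,HX,OAIa,OAIb,HL}. We use it as a black box, and only in the form
stated in Theorem~\ref{thm:mmp}; in particular, minimal models in families are not
needed. Theorem~\ref{thm:example} is independent of it.
\end{note}

\section{Fiber spaces in Fujiki's class}

\subsection{Conventions}

A \emph{variety} is a reduced and irreducible compact complex space that is
bimeromorphic to a K\"ahler manifold. Subvarieties, products, and meromorphic images of
varieties are varieties. The Barlet space of a variety has countably many irreducible
components, and each of them is a variety \cite{Lie,Fuj82}. We write $a$, $\kappa$, and
$h^{1,0}$ for the algebraic dimension, the Kodaira dimension, and the irregularity.
These invariants, as well as $H^1$, always refer to a smooth model.

A \emph{covering} is a generically finite surjective morphism of varieties, considered
up to bimeromorphic equivalence. It is \emph{\'etale over} a smooth Zariski-open set
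$U$ if its normalized Stein factorization is. By the Grauert-Remmert theorem, every
connected finite covering space of $U$ arises in this way.

A \emph{fiber space} is a dominant meromorphic map with irreducible general fiber. The
fiber product of a fiber space and a dominant map means the unique component that
dominates both factors. All our statements are bimeromorphically invariant, and so we
freely pass to K\"ahler models on which the given maps are holomorphic. Recall that the
restriction of a morphism to a Zariski-open set is a topological fiber bundle over a
dense Zariski-open subset of the target.

A property holds at the \emph{general} (respectively \emph{very general}) point if it
holds outside of finitely (respectively countably) many proper subvarieties. We call a
subset of a variety \emph{thick} if it is not of Lebesgue measure zero. If a countable
union of sets is thick, then so is one of them.

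A point counts as non-uniruled. Uniruledness is constant in smooth K\"ahler families
\cite{Fuj81}. The rational curves on a non-uniruled variety lie in countably many
proper subvarieties. Consequently, coverings of non-uniruled varieties, subvarieties
through their very general points, and fiber spaces with non-uniruled base and fiber
are non-uniruled. For the same reason, a dominant meromorphic map from a manifold to a
non-uniruled variety is \emph{almost holomorphic}, meaning that its general fiber does
not meet the indeterminacy locus.

Any fiber space can be factored through a relative algebraic reduction
\cite{Cam81,Fuj83a}, and through a relative MRC fibration \cite{Cam04}. On the very
general fiber, these restrict to the algebraic reduction and to the maximal rationally
connected fibration; the base of the latter is not uniruled \cite{GHS}. A fiber space
is \emph{Moishezon} if it is bimeromorphic to a subvariety of a projective bundle
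$\PP(\shE)$ over a model of its base. This is the case when the general fiber is
rationally connected \cite{Cam81,Fuj83a}.

\subsection{The algebraic reduction}

In this section, we collect the properties of the algebraic reduction that we need.
Recall that a covering does not change the algebraic dimension, so that its algebraic
reduction is obtained by Stein factorization.

\begin{lemma} \label{lem:reduction}
Let $Y \to S$ be the algebraic reduction of a variety.
\begin{enumerate}
\item[(a)] Its very general fiber has $\kappa \leq 0$.
\item[(b)] If $W \to Y$ is surjective, then the general fiber of the algebraic
reduction of $W$ maps onto a fiber of $Y \to S$.
\item[(c)] If $Q \to S$ is a fiber space of projective varieties, then every dense
Zariski-open subset of $Y \times_S Q$ contains a set $V \times_S Q^0$, with
$V \subseteq Y$ and $Q^0 \subseteq Q$ dense and Zariski-open.
\end{enumerate}
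\end{lemma}

\begin{proof}
For (a), see \cite[\S12]{Uen}. Now let $Q$ be any projective variety over $S$, and let
$\Sigma \subseteq Y \times Q$ be a subvariety that lies over the diagonal of $S$ and
dominates both factors. We claim that the general fiber of $\Sigma \to Q$ is an entire
fiber of $Y \to S$.

Put $e = \dim \Sigma - \dim Y$, take a general point $(y,q) \in \Sigma$, and intersect
$Q$ with $e$ general hyperplanes through $q$. The component through $(y,q)$ of the
preimage in $\Sigma$ is a covering of $Y$, and it dominates a projective variety of
dimension $\dim Q - e$. Therefore $\dim S = a(Y) \geq \dim Q - e$. This says that
$\dim \Sigma - \dim Q \geq \dim Y - \dim S$, and proves the claim.

To get (b), let $Q$ be the algebraic reduction of $W$, and $\Sigma$ the image of $W$.
To get (c), note that by the claim, no component of the complement of the open set can
dominate both $Y$ and $Q$.
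\end{proof}

The next result is the theorem on almost homogeneous fibers of Fujiki and Campana
\cite{Fuj83b,Cam81}. We include the argument because we have to keep track of an open
subset.

\begin{lemma} \label{lem:homogeneous}
Let $Y \to Y'$ be a Moishezon fiber space with $a(Y) = a(Y')$, and let $V \subseteq Y$
be dense and Zariski-open. Let $y \in Y$ be a general point, and $O$ the fiber through
$y$. Then $T_y O$ is spanned by tangent vectors to algebraic maps $\CC^* \to O \cap V$
that pass through $y$. In particular, $O$ is either uniruled or a point.
\end{lemma}

\begin{proof}
After changing models and shrinking $V$, we may assume that $Y \subseteq \PP(\shE)$,
with $\shE$ locally free of rank $N+1$. A point $y \in O$, together with a projective
frame of the corresponding fiber of $\PP(\shE)$, determines a point
\[
	\bigl( [O], [O \setminus V], y \bigr) \in \Hilb(\PP^N) \times \Hilb(\PP^N) \times \PP^N.
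\]
This is a $\mathrm{PGL}_{N+1}$-equivariant meromorphic map from the frame bundle over
$Y$. By Rosenlicht's theorem \cite{Ros}, the general orbits in the Zariski closure of
its image are separated by invariant rational functions. These descend to meromorphic
functions on $Y$, which are constant on $O$ because $a(Y) = a(Y')$.

The stabilizer of the pair $(O, O \setminus V)$ in $\mathrm{PGL}_{N+1}$ therefore has a
dense orbit in $O \cap V$, and this orbit contains $y$. The Lie algebra of a linear
algebraic group is spanned by those of its subgroups isomorphic to $\mathbb{G}_a$ or
$\mathbb{G}_m$. Their orbits give the required maps, after deleting a point in the case
of $\mathbb{G}_a$.
\end{proof}

\subsection{Spreading out coverings and fibrations}

The following two lemmas let us pass from individual fibers to families. In the first
one, it matters that the base is projective.

\begin{lemma} \label{lem:coverings}
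Let $W \to S$ be a fiber space with $S$ projective, and let $U \subseteq W$ be smooth,
dense, and Zariski-open. There are countably many coverings $W_i \to W$, with Stein
factorizations $W_i \to S_i \to S$, such that for very general $s \in S$, every
covering of $W_s$ that is \'etale over $U_s$ is the fiber of some $W_i \to S_i$ at a
point over $s$.
\end{lemma}

\begin{proof}
Restrict to a Zariski-open set $S^0$ over which $U$ is a fiber bundle, and which is a
good neighborhood in the sense of Artin \cite[XI, \S\S3--4]{SGA}. Then $S^0$ is
aspherical, and $\pi_1(S^0)$ is an iterated extension of finitely generated free
groups. The sequence
\[
	1 \to \pi_1(U_s) \to \pi_1(U|_{S^0}) \to \pi_1(S^0) \to 1
\]
is exact, and it stays exact after profinite completion
\cite[I, \S2.6, Exercise~2]{Ser}. Every subgroup of finite index in $\pi_1(U_s)$ is
therefore cut out by one of the countably many subgroups of finite index in
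$\pi_1(U|_{S^0})$. These define the coverings $W_i$.
\end{proof}

\begin{lemma} \label{lem:fibrations}
Let $W \to Q$ be a fiber space of manifolds. Suppose that, for all $q$ in a thick set,
we are given a fiber space $\pi_q \colon W_q \dto M_q$ with $M_q$ not uniruled. Then
there are a covering $Q' \to Q$ and fiber spaces $W \times_Q Q' \dto M \to Q'$ that
restrict to the given ones over a thick subset of $Q'$. Moreover, distinct points of
$Q'$ over a general $q \in Q$ give distinct fibrations of $W_q$.
\end{lemma}

\begin{proof}
We may assume that each $W_q$ is smooth, so that $\pi_q$ is almost holomorphic. Any
cycle close to a general fiber of $\pi_q$ is contracted by $\pi_q$, and so the general
fibers are dense in an irreducible component of the Barlet space of $W_q$. We identify
this component with $M_q$.

By countability, a single component $M$ of the relative Barlet space of $W \to Q$
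contains $M_q$ for a thick set of $q$. Let $M \to Q' \to Q$ be the Stein factorization
of its normalization. For general $q$, the points of $Q'$ over $q$ correspond to the
irreducible components of the fiber of $M$ over $q$; for $q$ in our set, $M_q$ is one
of them. The map from the universal cycle to $W \times_Q Q'$ is thus bimeromorphic over
a thick subset of $Q'$, and hence bimeromorphic.
\end{proof}

\section{Manifolds of Kodaira dimension zero}

\subsection{Minimal models and the decomposition theorem} \label{par:mmp}

We begin by stating the two results on which the paper rests. The first one combines
the characterization of uniruledness by Ou \cite{Ou}, the K\"ahler minimal model
program of Hacon and Xie \cite{HX}, the abundance theorem of \cite{OAIa,OAIb}, and the
work of Hu and Liu \cite{HL} on good minimal models and termination.

\begin{theorem} \label{thm:mmp}
Let $G$ be a compact K\"ahler manifold that is not uniruled. Then $\kappa(G) \geq 0$.
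If $\kappa(G) = 0$, the minimal model program produces a bimeromorphic contraction
$G \dto G_0$ to a compact K\"ahler space with terminal singularities and torsion
canonical sheaf.
\end{theorem}

When $\kappa(G) = 0$, we denote by $\Delta_G$ the common support of the pluricanonical
divisors. Its components are exactly the divisors contracted by $G \dto G_0$, and so
they are uniruled. By purity of the branch locus, a quasi-\'etale covering of $G_0$
gives a covering of $G$ that is \'etale over $G \setminus \Delta_G$. Note also that, by
Lemma~\ref{lem:reduction}(a), the very general fiber of an algebraic reduction is
either uniruled or of Kodaira dimension zero.

\begin{theorem}[{\cite[Theorem~A]{BGL}}] \label{thm:bgl}
There is a finite quasi-\'etale covering
\[
	\tilde G = T \times G_1 \times \dotsb \times G_r \to G_0,
\]
where $T$ is a compact complex torus and $\dim G_i \geq 2$. On every quasi-\'etale
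covering of $G_i$, the algebra of reflexive forms is generated by a symplectic form or
by a nowhere vanishing form of top degree.
\end{theorem}

Reflexive forms on these spaces are the same as holomorphic forms on a resolution
\cite{KS}. Let $\hat G \to G_0$ be the Galois closure of $\tilde G$. The fundamental
group of the smooth locus of $\tilde G$ is a product, and so $\hat G$ is dominated by a
product $\tilde G'$ of quasi-\'etale Galois coverings of the factors. Then
$\tilde G' \to \hat G$ is Galois, and $\tilde G'$ is again as in
Theorem~\ref{thm:bgl}.

\begin{lemma} \label{lem:forms}
In this notation, the following is true.
\begin{enumerate}
\item[(a)] The kernel of a reflexive form on $\tilde G$ is
$\mathfrak{t}_0 \oplus \bigoplus_{i \in J} \shT_{G_i}$, for a fixed subspace
$\mathfrak{t}_0 \subseteq \Lie T$ and a fixed set of indices $J$.
\item[(b)] Holomorphic vector fields and reflexive one-forms on $G_0$ are dual to each
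other. The vector fields pull back to the Lie algebra of a subtorus $A \subseteq T$,
and $A \to \Alb G$ is an isogeny.
\end{enumerate}
\end{lemma}

\begin{proof}
A reflexive form on $\tilde G$ is a polynomial, with constant coefficients, in the
one-forms on $T$ and the generators on the $G_i$. At any smooth point, it is invariant
under the product of the symplectic or special linear groups of the tangent spaces to
the $G_i$. These tangent spaces are nontrivial, irreducible, and pairwise
non-isomorphic representations of the product, and so the kernel has the stated shape.
It does not depend on the point, because the linear algebra data at any two smooth
points are isomorphic by a map that is the identity on $\Lie T$. This proves (a).

There are no nonzero forms of degree $1$ or $\dim G_i - 1$ on a quasi-\'etale covering
of $G_i$, and hence no nonzero vector fields. The duality in (b) is therefore true on
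$\tilde G'$. Taking invariants under the two Galois groups, we obtain it on $\hat G$
and then on $G_0$. Since $G_0$ is not uniruled, $\Aut^0(G_0)$ is a compact torus
\cite{Fuj78,Lie}. The orbits of the lifted vector fields are then compact, and so they
are the orbits of a subtorus $A \subseteq T$. The duality says that $A \to \Alb G$ is
an isogeny.
\end{proof}

\subsection{Trivializations with prescribed slope}

Let $\phi \colon G \to H$ be a fiber space of compact K\"ahler manifolds, with general
fiber $F$, and let $H_1 \to H$ be surjective. A \emph{trivialization} of $\phi$ over
$H_1$ is a bimeromorphic map $F \times H_1 \dto G \times_H H_1$ over $H_1$. Each
general point $x \in F$ then gives a lifting $\sigma_x \colon H_1 \dto G$ of the map to
$H$; we call these the \emph{sections} of the trivialization. They all induce the same
morphism of Hodge structures
\[
	\ell \colon H^1(G, \QQ) \to H^1(H_1, \QQ),
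\]
which we call the \emph{slope}. It is compatible with the pullback maps from
$H^1(H, \QQ)$. The result of this section is that, when $\kappa(G) = 0$, one can
prescribe the slope.

\begin{proposition} \label{prop:existence}
Suppose that $\kappa(G) = 0$ and $H^0(H, \omega_H) \neq 0$. Let $\Delta \subsetneq G$
be an analytic subset containing $\Delta_G$, and let $V \subseteq H$ be a dense
Zariski-open set over which $G \setminus \Delta$ is a fiber bundle. Assume that every
covering of $H$ that is \'etale over $V$ has the same irregularity as $H$.

Then $\kappa(F) = 0$. Moreover, let $\ell \colon H^1(G, \QQ) \to H^1(H_1, \QQ)$ be a
morphism of Hodge structures that is compatible with the pullback maps from
$H^1(H, \QQ)$. Then there is a covering $H_2 \to H_1$, \'etale over the preimage of
$V$, and a trivialization of $\phi$ over $H_2$ whose slope is the pullback of $\ell$.
\end{proposition}

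\begin{proof}
We use the notation of \S\ref{par:mmp}.

\emph{Step 1.} Pull back a nonzero form of top degree from $H$ to $\tilde G$. At a
general point, its kernel is the tangent space to the fiber of $\tilde G \dto H$. By
Lemma~\ref{lem:forms}(a), we can group the factors as $\tilde G = T \times Z \times N$
in such a way that the kernel is $\mathfrak{t}_0 \oplus \shT_N$. The map to $H$ is
invariant under the smallest subtorus $T_0$ containing $\exp \mathfrak{t}_0$, and so
$\Lie T_0 = \mathfrak{t}_0$. It therefore factors through a generically finite map
\[
	\tilde H = T/T_0 \times Z \dto H.
\]
In particular, $T_0 \times N$ is a covering of $F$. Since $\kappa(F) \geq 0$ by
adjunction, we get $\kappa(F) = 0$.

Now $\tilde H$ is the Stein factorization over $H$ of a covering of $G$ that is
\'etale over $G \setminus \Delta$. It is therefore \'etale over $V$, and our assumption
shows that $T/T_0 \to \Alb H$ is an isogeny.

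\emph{Step 2.} We show that the foliation $\shT_Z$ descends to $G_0$. Pull it back to
$\hat G$, apply an element of the Galois group, and pull back to $\tilde G'$. The
result is the kernel of a reflexive form, because $\shT_Z$ is the kernel of the volume
form of $T \times N$. It thus has the shape in Lemma~\ref{lem:forms}(a). Its general
leaves are quasi-\'etale coverings of $Z$, which carry no nonzero one-forms, and so it
has no component along the torus. It contains no factor of $N$, because it meets the
tangent space to the general fiber over $H$ trivially. By comparing ranks, it is equal
to the pullback of $\shT_Z$, as required.

Let $A \subseteq T$ be the subtorus in Lemma~\ref{lem:forms}(b). Then
$\shH = \Lie A \oplus \shT_Z$ also descends to a foliation on $G$. Write
$\alpha \colon G \to \Alb G$ for the Albanese map. Since $A \to \Alb G$ and
$T/T_0 \to \Alb H$ are isogenies, the map
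\begin{equation} \label{eq:horizontal}
	(d\alpha, d\phi) \colon \shH \to \Lie \Alb G \times_{\Lie \Alb H} \shT_H
\end{equation}
is an isomorphism at a general point.

\emph{Step 3.} After an \'etale covering of $H_1$, the morphism $\ell$ is induced by a
holomorphic map $\lambda \colon H_1 \to \Alb G$. After a translation, $\lambda$ lifts
the map $H_1 \to \Alb H$. After a further covering, \'etale over the preimage of $V$,
the map to $H$ lifts to a map $(b,z)$ to $\tilde H = T/T_0 \times Z$. The kernel of
$\Alb G \to \Alb H$ is connected, because $\phi$ has connected fibers, and so
\[
	A \to \Alb G \times_{\Alb H} T/T_0
\]
is an isogeny. One more \'etale covering produces a variety $H_2$ on which
$(\lambda, b)$ lifts to a map $u \colon H_2 \to A$.

For general $(t,n) \in T_0 \times N$, define $\sigma_{t,n} \colon H_2 \dto G$ by
sending $h$ to the image of the point $\bigl( u(h) + t, z(h), n \bigr) \in \tilde G$.
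This lifts the map to $H$, and $\alpha \circ \sigma_{t,n} - \lambda$ is constant. The
graphs of the maps $\sigma_{t,n}$ cover $G \times_H H_2$, and they are tangent to
\[
	\bigl\{ (\xi, \xi_2) \in \shT_{G \times_H H_2} \bigm|
		\xi \in \shH, \ d\alpha(\xi) = d\lambda(\xi_2) \bigr\}.
\]
By \eqref{eq:horizontal}, this distribution has rank $\dim H_2$, and so exactly one of
the graphs passes through a general point of $G \times_H H_2$. Let $F'$ be the image of
$T_0 \times N$ in the Barlet space. The universal family of graphs is bimeromorphic
both to $F' \times H_2$ and to $G \times_H H_2$. This is the desired trivialization.
\end{proof}

\begin{lemma} \label{lem:unique}
Suppose that $\kappa(F) = 0$ and that $H^1(G, \QQ) \to H^1(F, \QQ)$ is surjective. Then
two trivializations over $H_1$ with the same slope have the same sections.
\end{lemma}

\begin{proof}
Let $p, p' \colon G \times_H H_1 \dto F$ be the two projections. By assumption,
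$H^1(G \times_H H_1)$ is spanned by $H^1(G)$ and $H^1(H_1)$, and so the slope
determines the map given by restriction to a section. The kernel of this map is
$p^* H^1(F)$, which is therefore equal to $p'^* H^1(F)$.

Using the first trivialization, we view $p'$ as a family $\theta_h$, for $h \in H_1$,
of bimeromorphic self-maps of a terminal minimal model $F_0$ of $F$. We have just shown
that the composition of $\theta_h$ with the Albanese map does not depend on $h$. For
general $h$, the map $\theta_h$ is an isomorphism in codimension one, and the family is
holomorphic along $F_0 \times \{h\}$ outside of a subset of codimension at least two.
Its derivative in any direction is thus a holomorphic vector field on $F_0$. This
vector field is annihilated by all one-forms, and so it is zero by
Lemma~\ref{lem:forms}(b). Hence $\theta_h$ is independent of $h$.
\end{proof}

\subsection{Families over the punctured line}

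Let $\phi \colon W \to B$ be a fiber space whose very general fiber has Kodaira
dimension zero. We say that $\phi$ is \emph{regular} over an open set
$B^0 \subseteq B$ if it is smooth there, and if, for some $m \geq 1$, every fiber over
$B^0$ has $P_m = 1$ and the zero divisor of
$\phi^* \phi_* \omega_{W/B}^{\otimes m} \to \omega_{W/B}^{\otimes m}$ has relative
normal crossings support. After blowing up $W$, this holds over a dense Zariski-open
set.

For projective morphisms, the following lemma is a special case of a theorem of Viehweg
and Zuo \cite{VZ}.

\begin{lemma} \label{lem:cylinder}
Let $\phi \colon W \to \PP^1$ be a fiber space of compact K\"ahler manifolds whose very
general fiber has Kodaira dimension zero. If $\phi$ is regular over $\CC^*$, then $W$
is uniruled.
\end{lemma}

\begin{proof}
Put $d = \dim W - 1$, and let $\sigma$ be an algebraic generator of
$\phi_* \omega_{W/\PP^1}^{\otimes m}$ over $\CC^*$. Extract an $m$-th root of $\sigma$,
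and take the functorial resolution of singularities. Over $\CC^*$, the cyclic covering
is locally a product with the base. We therefore obtain a smooth K\"ahler family over
$\CC^*$, with an action by $\mu_m$ and a relative holomorphic $d$-form $\tau$ such that
$\tau^m = \sigma$.

On a very general fiber, any holomorphic $d$-form in the same eigenspace as $\tau$ is
the product of $\tau$ and a meromorphic function on $W_t$ with poles along
$\Delta_{W_t}$. Such a function is constant because $\kappa(W_t) = 0$. Thus $\tau$
spans an eigenspace of the Hodge bundle of type $(d,0)$. Now a polarized variation of
Hodge structure on $\CC^*$ has a flat Hodge filtration, since period maps on $\CC$ are
constant \cite{GS}. Locally, $\tau$ is therefore a holomorphic multiple of a flat
section, and $\|\tau\|^2 = \int_{W_t} |\sigma|^{2/m}$ is the squared absolute value of
a holomorphic function.

If $W$ is not uniruled, then by Theorem~\ref{thm:mmp}, it carries a nonzero
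pluricanonical form. A power of it can be written as
$s = c(t) \, \sigma^k (dt/t)^{km}$, with $c$ holomorphic on $\CC^*$. The function
$v = |c|^{2/km} \|\tau\|^2$ is subharmonic, and
\[
	\int_{\CC^*} v \, |dt/t|^2 = \int_W |s|^{2/km} < \infty.
\]
The mean value of $v$ on the circle $|t| = e^r$ is then a nonnegative, convex, and
integrable function of $r \in \mathbb{R}$. It must be zero, which is a contradiction.
\end{proof}

\section{Descent to a projective base}

In this chapter, we prove Theorem~\ref{thm:main}. Note that if two fiber spaces become
bimeromorphic after surjective base changes to a common variety, and if one of them is
algebraically parametrized, then so is the other. In particular, we can make surjective
base changes at will.

\subsection{The case without rational curves}

\begin{proposition} \label{prop:nonuniruled}
Let $f \colon X \to Y$ be a fiber space. If the algebraic reductions of $X$ and $Y$
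both have non-uniruled general fiber, then $f$ is algebraically parametrized.
\end{proposition}

Denote the algebraic reductions by $g \colon X \to Q$ and $Y \to S$. The induced map
$Q \to S$ is a fiber space. For very general $q \in Q$, lying over $s \in S$, the
fibers $G_q = X_q$ and $H = Y_s$ have Kodaira dimension zero. By
Lemma~\ref{lem:reduction}(b), the map
\[
	\phi \colon X \to Y \times_S Q
\]
is surjective. Let $\Delta \subsetneq X$ be an analytic subset that contains
$\Delta_{G_q}$ for very general $q$, for instance the relative base locus of a suitable
power of $\omega_X$. By Lemma~\ref{lem:reduction}(c), there is a set $V \times_S Q^0$
over which $\phi$ is smooth and $X \setminus \Delta$ is a fiber bundle.

The hypotheses are preserved when we replace $Y$ by a covering. Each time we do this,
we choose $S$, $Q$, $\Delta$, $V$, and $Q^0$ anew.

\begin{lemma} \label{lem:normalize}
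After replacing $Y$ by a covering, the very general map $G_q \to H$ is a fiber space
that satisfies the assumptions of Proposition~\ref{prop:existence}, with the open set
$V_s$, and those of Lemma~\ref{lem:unique}.
\end{lemma}

\begin{proof}
We make four successive coverings, each time using Lemma~\ref{lem:coverings}.

The group $\pi_1(V_s)$ permutes the connected components of a fiber of $\phi$. After a
first covering, this action is trivial. Since the new $G_q$ is irreducible, the new map
$G_q \to H$ then has connected fibers.

Extracting a root of a pluricanonical form gives a covering of $H$, \'etale over
$H \setminus \Delta_H$, with a nonzero form of top degree. As the divisors $\Delta_H$
lie in a proper analytic subset of $Y$, a second covering ensures that
$H^0(H, \omega_H) \neq 0$.

For every covering of $Y$, we have $h^{1,0}(H) \leq \dim H$ by
Lemma~\ref{lem:forms}(b). We choose a third covering for which $h^{1,0}(H)$ is as large
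as possible. By Lemma~\ref{lem:coverings}, for any choice of $V$ and very general $s$,
all coverings of $H$ that are \'etale over $V_s$ then have the same irregularity. These
three properties persist under further coverings.

We can now apply Proposition~\ref{prop:existence} with $H_1 = G_q$ and $\ell$ the
identity. It shows that the general fiber $F$ of $G_q \to H$ has $\kappa(F) = 0$, and
that this fiber space becomes trivial after a base change. Hence $\pi_1(V_s)$ acts on
$H^1(F, \QQ)$ through a finite group. After a fourth covering, the action is trivial,
and then $H^1(G_q, \QQ) \to H^1(F, \QQ)$ is surjective by the global invariant cycle
theorem \cite[\S4.1]{Del71}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonuniruled}]
We first construct a slope. Shrink $Q^0$ so that $g$ is smooth over it, and so that it
is a fiber bundle over an open subset of $S$. The local system
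$\mathbb{V} = R^1 g_* \QQ$ on $Q^0$ underlies a variation of Hodge structure, and a
K\"ahler class on $X$ polarizes it over $\mathbb{R}$. Its restriction to a fiber
$Q^0_s$ is therefore semi-simple, and the invariants of $\pi_1(Q^0_s)$ form a constant
sub-variation \cite[\S7]{Sch}, \cite[\S1]{Del87}. The invariants have a unique
$\pi_1(Q^0_s)$-stable complement. It is defined over $\QQ$, and it is a sub-variation
because it is also the orthogonal complement. For $q, q' \in Q^0_s$, projection to the
invariants followed by parallel transport is thus a morphism of Hodge structures
\[
	\ell_{q,q'} \colon H^1(G_q, \QQ) \to H^1(G_{q'}, \QQ).
\]
It is the identity on $H^1(H, \QQ)$. By construction, these maps form a morphism of
local systems on $Q^0 \times_S Q^0$.

For very general $(q,q') \in Q \times_S Q$, we apply
Proposition~\ref{prop:existence} to $G_q \to H$, with $H_1 = G_{q'}$ and
$\ell = \ell_{q,q'}$. We obtain a trivialization of slope $\ell_{q,q'}$ over a covering
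$H_2 \to G_{q'}$ that is \'etale over $G_{q'} \cap f^{-1}(V)$. By
Lemma~\ref{lem:coverings}, applied to $X \to Q$, this covering is a fiber of one of
countably many fiber spaces $Y_2 \to S_2$, where $Y_2$ is a covering of $X$, and $S_2$
is a covering of $Q$. We fix one of them for which the trivialization exists over a
thick subset of $Q_2 = Q \times_S S_2$.

Consider the base change $X_2 = X \times_Y Y_2$. The fibers of $X_2 \to Q_2$ are the
varieties $G_q \times_H H_2$. Over a thick set, the trivialization projects them onto
the non-uniruled manifold $F$. Lemma~\ref{lem:fibrations} now gives us a covering
$Q' \to Q_2$, a fiber space $M \to Q'$, and a meromorphic map
\[
	X_2 \times_{Q_2} Q' \dto M \times_{S_2} Y_2.
\]
This map is bimeromorphic, because it is so over a thick subset of $Q'$. Every general
point of $Q'$ therefore determines a trivialization of $G_q \to H$ over $H_2$.

The slopes of these trivializations form a morphism of local systems on a dense
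Zariski-open subset of $Q'$. It agrees with the pullback of $\ell$ on a thick set, and
hence everywhere. By Lemma~\ref{lem:unique}, all points of $Q'$ over a very general
point of $Q_2$ give the same fibration. The last assertion of
Lemma~\ref{lem:fibrations} then shows that $Q' \to Q_2$ has degree one. So $X_2$ is
bimeromorphic to $M \times_{S_2} Y_2$ over $Y_2$. Being a covering of $Q$, the variety
$S_2$ has a projective model, and this completes the proof.
\end{proof}

\subsection{Removing the rational curves} \label{par:rational}

Throughout this section, $Y \to S$ is the algebraic reduction of $Y$, and $Q \to S$ is
a fiber space of projective varieties. We suppose that $f \colon X \to Y$ factors
through a fiber space
\[
	\phi \colon X \to Y \times_S Q
\]
whose very general fiber has Kodaira dimension zero, and that $a(X) = \dim Q$.

\begin{proposition} \label{prop:exchange}
There are a fiber space $f_1 \colon X_1 \to Y_1$ and a dominant map $X \dto Y_1$ such
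that $X \times_Y X$ and $X_1 \times_{Y_1} X$ are bimeromorphic over $X$, and such that
the algebraic reductions of $X_1$ and $Y_1$ have non-uniruled general fiber.
\end{proposition}

Let $Y \to Y' \to S$ and $X \to X' \to Y' \times_S Q$ be the relative MRC fibrations of
$Y \to S$ and of $X \to Y' \times_S Q$. Then $a(Y') = a(Y)$ and $a(X') = a(X)$. By
Lemma~\ref{lem:reduction}(c), we may assume that $\phi$ is regular over a set
$V \times_S Q^0$. We are going to study the map
\[
	\psi \colon X \to Y \times_{Y'} X'.
\]
Over a very general point of $Y' \times_S Q$, it restricts to a morphism of manifolds
\[
	(\phi, \rho) \colon W \to O \times R,
\]
where $O$ is a fiber of $Y \to Y'$, and $\rho \colon W \to R$ is the MRC fibration of
$W$. Here $R$ is not uniruled, and $\phi \colon W \to O$ is regular over
$O^0 = O \cap V$.

\begin{lemma} \label{lem:finite}
The map $\psi$ is a covering.
\end{lemma}

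\begin{proof}
Let $\Sigma \subseteq O \times R$ be the image of $W$, and let $x \in W$ be very
general. By Lemma~\ref{lem:homogeneous}, the tangent space to $O$ at $\phi(x)$ is
spanned by nonconstant algebraic maps $\CC^* \to O^0$. Fix one of them, let $C$ be the
closure of its image, and let $W_C \to \PP^1$ be a smooth model of the induced family.
Its very general fiber has Kodaira dimension zero, and so $W_C$ is uniruled by
Lemma~\ref{lem:cylinder}.

The rational curves that cover $W_C$ dominate $\PP^1$, because the fibers are not
uniruled. They are contracted by $\rho$, because the image of $W_C$ contains the very
general point $x$. The image of $W_C$ in $O \times R$ is therefore the product
$C \times \rho(W_C)$. It follows that the fiber of $\Sigma$ over $\rho(x)$ contains all
the curves $C$. This fiber is smooth at $\phi(x)$, and so it is equal to $O$. Hence
$\psi$ is surjective.

Since $X \to X'$ is Moishezon, so is the fiber space in the Stein factorization of
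$\psi$. Its source and target both have algebraic dimension $\dim Q$. By
Lemma~\ref{lem:homogeneous}, its very general fiber is uniruled or a point. This fiber
lies in a fiber of $\phi$ and passes through a very general point, and so it cannot be
uniruled.
\end{proof}

\begin{lemma} \label{lem:etale}
After shrinking $V$, there is a dense Zariski-open set $U \subseteq X'$ such that
$\psi$ is \'etale over $V \times_{Y'} U$.
\end{lemma}

\begin{proof}
Let $E$ be a component of the ramification divisor of $W \to O \times R$ that meets
$\phi^{-1}(O^0)$ and maps onto a divisor $D \subseteq O \times R$. By purity of the
branch locus, it is enough to show that $D$ does not dominate $R$.

The fibers $W_t$ with $t \in O^0$ are irreducible and homologous to each other, and so
each of them is a covering of $R$. Thus $E$ contains none of them, and must dominate
$O$. For very general $t$, the divisor $E_t$ lies in the ramification divisor of
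$W_t \to R$. By Theorem~\ref{thm:mmp}, there is a nonzero pluricanonical form on $R$;
pulling it back, we see that $E_t \subseteq \Delta_{W_t}$. The components of $E_t$ are
therefore uniruled. Since $E \to D$ is generically finite, $D$ is covered by rational
curves that lie in the fibers $\{t\} \times R$. As $R$ is not uniruled, $D$ cannot
dominate $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
By the two lemmas, $X$ is bimeromorphic to a compactification of a finite covering
space $\Omega \to V \times_{Y'} U$, say of degree $\delta$. We may assume that $V$ and
$U$ are smooth fiber bundles, with connected fibers, over the same open subset of $Y'$.
For $v \in V$ over $y' \in Y'$, the covering space $\Omega_v \to U_{y'}$ is connected,
because $f$ is a fiber space.

Consider the pairs $(u, \Gamma)$, where $u \in U$ lies over $y'$, and $\Gamma$ is a
subgroup of index $\delta$ in $\pi_1(U_{y'}, u)$. They form a finite covering space
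$U^{\sharp}$ of $U$. Pointed connected covering spaces have no nontrivial
automorphisms, and so the coverings defined by the subgroups $\Gamma$ glue to a
covering space $\Omega^{\sharp}$ of $U \times_{Y'} U^{\sharp}$.

A point of $\Omega$ over $(v,u)$ makes $\Omega_v$ into a pointed covering space of
$(U_{y'}, u)$. This defines a holomorphic map $\Omega \to U^{\sharp}$ over $U$, and an
isomorphism
\[
	\Omega \times_V \Omega \simeq \Omega^{\sharp} \times_{U^{\sharp}} \Omega
\]
of covering spaces of $U \times_{Y'} \Omega$. Replace $U^{\sharp}$ by the component
that contains the image of $\Omega$. Then $U^{\sharp}$ and $\Omega^{\sharp}$ extend to
coverings $Y_1 \to X'$ and $X_1 \to X' \times_{Y'} Y_1$. Morphisms of finite covering
spaces extend meromorphically, and so we get a dominant map $X \dto Y_1$ and the
required bimeromorphic equivalence.

The general fiber of $X' \to Q$ is fibered over the non-uniruled variety $Y'_s$, with
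non-uniruled fibers $R$. It is therefore not uniruled. The same argument applies to
$X' \times_{Y'} X' \to Q \times_S Q$. Now $Y_1$ and $X_1$ are coverings of $X'$ and
$X' \times_{Y'} X'$. The fibers of their algebraic reductions are contained in the
fibers over the projective varieties $Q$ and $Q \times_S Q$, and so they are not
uniruled either.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X \to B \to Y$ be the relative algebraic reduction of $f$. By assumption, the very
general fiber of $X \to B$ is not uniruled, and so it has Kodaira dimension zero.

We claim that $B$ has the form $Y \times_S Q$ after a base change. On a K\"ahler model,
the very general fiber of $B \to Y$ is projective. By countability, some component of
the relative Barlet space dominates $Y$ and contains an ample divisor on a smooth
fiber. After base change to this component, a multiple of the universal divisor maps
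$B$ bimeromorphically to a subvariety of a projective bundle. After a further base
change, to a compactification of the frame bundle, we have
$B \subseteq Y \times \PP^N$. The resulting meromorphic map from $Y$ to $\Hilb(\PP^N)$
factors through the algebraic reduction $Y \to S$. We let $Q \to S$ be the pullback of
the universal family.

Every meromorphic function on $X$ is constant on the fibers of $X \to B$. By
Lemma~\ref{lem:reduction}(b), the algebraic reduction of $B = Y \times_S Q$ is $Q$.
Thus $a(X) = \dim Q$, and we are in the situation of \S\ref{par:rational}. The fiber
space $f_1$ in Proposition~\ref{prop:exchange} is algebraically parametrized by
Proposition~\ref{prop:nonuniruled}, and so the same is true for $f$.
\end{proof}

\section{Applications and examples}

\subsection{Isotriviality and projectivity} \label{par:isotrivial}

\begin{proof}[Proof of Theorem~\ref{thm:kollar}]
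Let $Y \leftarrow Y' \to S$ and $M \to S$ be given by Theorem~\ref{thm:main}. Over a
dense Zariski-open set $U \subseteq Y'$, the fibers of the two pulled back families are
bimeromorphic. A general fiber $H'$ of the algebraic reduction of $Y'$ is mapped to a
point of $S$, because $S$ is projective. By Lemma~\ref{lem:reduction}(b), it is mapped
onto a general fiber $H$ of the algebraic reduction of $Y$. The image of $H' \cap U$
contains a dense Zariski-open subset of $H$, and over it, all fibers of $f$ are
bimeromorphic to a single fiber of $M \to S$.

These images cover a dense Zariski-open subset of $Y$. If $f$ has maximal variation, it
follows that $\dim H = 0$. Then $Y$ is both Moishezon and K\"ahler, hence projective.
\end{proof}

When $a(Y) = 0$, we can take $H = Y$ and restrict the base change to $H'$. This gives
the following result. It contains Campana's conjecture, since simple manifolds are not
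uniruled.

\begin{corollary}
If $a(Y) = 0$, then every fiber space $X \to Y$ with non-uniruled general fiber is
bimeromorphic to a product after a surjective base change.
\end{corollary}

\begin{note}
A generically finite base change does not suffice, either here or in
Theorem~\ref{thm:main}. Let $Y$ be a torus with $a(Y) = 0$, and let $X \to Y$ be an
extension by an elliptic curve that does not split up to isogeny. A covering $Y'$ of
$Y$ has $a(Y') = 0$. Its maps to projective varieties are therefore constant, and
$\Alb Y' \to Y$ is an isogeny. A trivialization over $Y'$ would give a map
$\Alb Y' \to X$ that splits the extension up to isogeny.
\end{note}

\subsection{Uniruled fibers}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $T$ be a two-dimensional torus that is simple and not projective. The same is then
true for $Y = \Pic^0(T)$, and so $a(T) = a(Y) = 0$; in particular, $T$ contains no
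curves. Let $P$ be the Poincar\'e bundle on $T \times Y$. Then
$X = \PP(\shO \oplus P)$ is a compact K\"ahler manifold, and the projection $X \to Y$
is smooth, with fibers $X_L = \PP(\shO_T \oplus L)$.

Suppose that $X_L$ and $X_{L'}$ are bimeromorphic. Since $T$ is the Albanese torus of
both, there is an automorphism $u$ of the manifold $T$ such that $X_{L'}$ and
$X_{u^* L}$ are bimeromorphic over $T$. This equivalence is an isomorphism outside of a
proper analytic subset of $T$, which has to be finite. The direct images of the two
relative tangent bundles are therefore isomorphic outside of a finite set, and by
Hartogs' theorem,
\[
	L' \oplus \shO_T \oplus L'^{-1} \simeq u^* L \oplus \shO_T \oplus u^* L^{-1}.
\]
The Krull-Schmidt theorem gives $L' \simeq u^* L^{\pm 1}$. Translations act trivially
on $\Pic^0(T)$, and $T$ has only countably many group automorphisms. Each fiber is thus
bimeromorphic to at most countably many others.
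\end{proof}

Without any hypothesis on the fibers, we still have the following result.

\begin{corollary} \label{cor:general}
Let $f \colon X \to Y$ be any fiber space of compact K\"ahler manifolds. Then there are
surjective morphisms $Y \leftarrow Y' \to S$, with $S$ projective, and a fiber space
$M \to S$ with non-uniruled general fiber, such that $X \times_Y Y'$ is a Moishezon
fiber space over $M \times_S Y'$ with rationally connected general fiber.
\end{corollary}

\begin{proof}
Let $X \to X' \to Y$ be the relative MRC fibration. The first map is Moishezon, and
Theorem~\ref{thm:main} applies to the second.
\end{proof}

\end{document}
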